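\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SU}{SU}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
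\newcommand{\fv}{\mathfrak v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title[Quantum cohomology of locally homogeneous manifolds]
{Quantum cohomology of locally homogeneous symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D45, 14N35; Secondary 14M15, 17B08}
\keywords{Quantum cohomology, adjoint orbits, period domains, uniruled manifolds, Whitney relations, Hankel determinants.}

\begin{abstract}
We determine the genus zero Gromov--Witten theory of the closed symplectic manifolds $\Gamma\backslash G/V$, where $G/V$ is an adjoint orbit with compact stabilizer of any real semisimple group. We first identify the virtual class with the Euler class of an algebraic vector bundle on the space of stable maps to a flag variety. From this we classify the uniruled manifolds in the family, in terms of Richardson nilpotent elements. Finally, for $G=\SU(k,l)$ we give a presentation of the quantum cohomology ring, in which the Whitney relations are deformed into Hankel determinants.
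\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Rez}, Reznikov found symplectic forms on the twistor spaces of closed hyperbolic manifolds of even dimension. Fine and Panov \cite{FP} described these spaces as compact quotients of adjoint orbits of $\mathrm{SO}(2n,1)$, and observed that for $n\ge3$ they are monotone and not K\"ahler. The construction makes sense for any real semisimple group $G$ and any adjoint orbit with compact stabilizer. The underlying smooth manifolds are those of Griffiths and Schmid \cite{GS}, and their almost K\"ahler geometry was studied by Della Vedova and Gatti \cite{DG}.

If $G$ is compact, the orbits are flag varieties. Their quantum cohomology is known by the work of Givental and Kim \cite{GK,Kim}, Astashkevich and Sadov \cite{AS}, and many others. For noncompact $G$, the closest earlier result is due to Evans \cite{Evans}. He computed the quantum cohomology of the twistor spaces of hyperbolic $6$-manifolds with vanishing Stiefel--Whitney classes, and proved that these spaces are uniruled. The difficulty is that the natural almost complex structure is not integrable and its moduli spaces of spheres are obstructed.

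This paper treats all groups, all orbits with compact stabilizer, and all degrees. We express the genus zero invariants as twisted invariants of a flag variety, and we decide exactly which of the manifolds are uniruled. For the unitary groups we also find generators and relations. The tridiagonal determinant which governs the compact case turns out to be a degeneration of a Hankel determinant.

\subsection{Statement of results}
Let $G$ be a connected real semisimple Lie group with finite center, and let $\xi\in\fg$ have compact centralizer $V$. Choose a maximal compact subgroup $K\supset V$, with Cartan decomposition $\fg=\fk\oplus\fp$, and a torsion-free cocompact lattice $\Gamma\subset G$. The Kirillov--Kostant--Souriau form $\omega$ descends to $Z=\Gamma\backslash G/V$, and there is a fibration
\[
X=K/V\longrightarrow Z\longrightarrow B=\Gamma\backslash G/K .
\]
The eigenvalues of $\mathrm{ad}\,\xi$ split $\fp_\C$ into two halves $\fp_+$ and $\fp_-$. The second one defines a holomorphic subbundle $N\subset X\times\fp_\C$ on the flag variety $X$. Let $\cE$ be the vector bundle on $\Mb_{0,m}(X,d)$, $m\geq1$, whose fiber at $f\colon(C;c_1,\dots,c_m)\to X$ is
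\[
H^1\big(C,f^*N(-c_1)\big).
\]
Cohomology is taken with rational coefficients, except when the class $[\omega]$ is inserted. Our first result is the following.

\begin{thm}\label{thm:virtual}
The genus zero Gromov--Witten invariants of $Z$ vanish in all classes which do not come from $H_2(X)$. For $d\in H_2(X)$,
\[
\langle\alpha_1,\dots,\alpha_m\rangle^Z_d=\int_{(\Gamma\backslash G)\times_K\Mb_{0,m}(X,d)}e(\cE)\prod_{i=1}^m\ev_i^*\alpha_i .
\]
Here $B$ is oriented by the complex structure of $N$.
\end{thm}

In particular, $\QH^*(Z)$ is obtained by extension of scalars from a $K$-equivariant ring which does not depend on $\Gamma$; see Corollary~\ref{cor:basechange}.

Recall that $Z$ is \emph{uniruled} if some invariant $\langle\pt,\alpha_2,\dots,\alpha_m\rangle_d$ with $d\ne0$ is nonzero \cite{LR}. The space $\fp_-$ lies in the nilradical $\fu$ of the parabolic subalgebra of $\fg_\C$ attached to $\xi$. An element of $\fu$ is called \emph{Richardson} if its orbit under the parabolic group is dense in $\fu$.

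\begin{thm}\label{thm:uniruled}
The manifold $Z$ is uniruled if and only if $\fp_-$ contains no Richardson element. In this case $\langle\pt,[\omega]^j\rangle_d>0$ for some $j$ and some $d\neq 0$.
\end{thm}

For instance, if $V$ is a torus, then $Z$ is uniruled exactly when some simple root is compact.

Now let $G=\SU(k,l)$. A point of $G/V$ is an orthogonal decomposition $\C^{k+l}=E_1\oplus\dots\oplus E_r$, with $E_i$ positive definite for $i$ odd and negative definite for $i$ even. We allow $n_i=\dim E_i$ to vanish, so that every orbit with compact stabilizer is included. Put
\[
S_i=E_i\oplus E_{i-2}\oplus\cdots,\qquad c_u(E)=\sum_a c_a(E)\,u^{\operatorname{rk}E-a}.
\]
The bundles $S_{r-1}$ and $S_r$ come from $B$. The quantum parameter $q_i$, for $1\le i\le r-2$, records the degree of $S_i^*$, and we set $q_i=0$ if $S_i=0$. Its degree is
\[
\delta_i=n_i-2n_{i+1}+n_{i+2}.
\]

Given variables $P_j$ and $y_j$, define $w_j$ by $w_1=w_2=1$ and $y_j=w_{j+1}^2/(w_jw_{j+2})$. Consider the normalized Hankel determinants
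\begin{equation}\label{eqn:hankel}
\Delta_i(P;y)=\frac{\det\big(w_{(a+b)/2}\,P_{(a+b)/2}\big)_{a,b}}{\prod_a w_a},
\end{equation}
where $a$ and $b$ run over the positive integers among $i,i-2,i-4,\dots$. These are polynomials in $P$ and $y$. The first ones are $\Delta_1=P_1$, $\Delta_2=P_2$, and
\begin{gather*}
\Delta_3=P_1P_3-y_1P_2^2,\qquad \Delta_4=P_2P_4-y_2P_3^2,\\
\Delta_5=P_1P_3P_5-y_1P_2^2P_5-y_3P_1P_4^2+2y_1y_2y_3P_2P_3P_4-y_1y_2^2y_3P_3^3 .
\end{gather*}

\begin{thm}\label{thm:hankel}
Assume that $\delta_i>0$ for every $i\le r-2$ with $S_i\ne0$. Put
\[
P_i=u^{n_i}+p_{i,1}u^{n_i-1}+\dots+p_{i,n_i},\qquad y_i=(-1)^{n_i+n_{i+1}}q_i .
\]
Then the small quantum cohomology ring of $Z$ is the quotient of $H^*(B)[q][p_{i,a}]$ by the coefficients of the powers of $u$ in
\[
\Delta_{r-1}(P;y)-c_u(S_{r-1})\qquad\text{and}\qquad \Delta_r(P;y)-c_u(S_r).
\]
Modulo $q$, the generator $p_{i,a}$ is the Chern class $c_a(E_i)$.
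\end{thm}

If all $n_i$ are positive, the hypothesis says that $c_1(Z)$ is positive on the curves in $X$. It then holds whenever $Z$ is monotone. Theorem~\ref{thm:general} gives a Hankel presentation with no hypothesis on the $n_i$. There $y_i$ is multiplied by a mirror factor, which we determine by a recursion but not in closed form. For groups other than $\SU(k,l)$, Theorem~\ref{thm:virtual} computes each invariant by torus localization, but we do not obtain a presentation.

Theorem~\ref{thm:virtual} is proved in Section~\ref{sec:virtual}. Like Evans, we work with the obstruction bundle. The new point is an energy identity, which shows that the antilinear part of the Cauchy--Riemann operator can be removed without changing this bundle. Theorem~\ref{thm:uniruled} is proved in Section~\ref{sec:uniruled}, using a section of $\cE$ whose zeros are the curves in a Springer-type fiber. This section is an algebraic counterpart of those which Evans builds from vector fields on the base. The presentations are proved in Section~\ref{sec:hankel}, and the facts about Hankel determinants which they need are collected in Appendix~\ref{app:hankel}.

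\section{Adjoint orbits and their holomorphic spheres}\label{sec:orbits}

\subsection{Preliminaries}
We keep the notation of the introduction. The operator $\mathrm{ad}\,\xi$ is semisimple, with eigenvalues $\sqrt{-1}\,t$ for real $t$. Separating them by the sign of $t$ gives
\[
\fk_\C=\fk_-\oplus\fv_\C\oplus\fk_+,\qquad \fp_\C=\fp_-\oplus\fp_+ .
\]
Complex conjugation exchanges the two signs. The group $V$ is the centralizer of $\xi$ in $K$, so it is connected and of maximal rank.

Let $J$ be the invariant almost complex structure on $G/V$ whose $(1,0)$-space at the base point is $\fk_+\oplus\fp_-$. The symplectic form is $\omega(a,b)=-\langle\xi,[a,b]\rangle$, where $\langle\,,\rangle$ is the Killing form. Since the Killing form is negative on $\fk$ and positive on $\fp$, the structure $J$ is compatible with $\omega$. For twistor spaces it is the structure of Eells and Salamon \cite{ES}.

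The fiber $X$ is a complex submanifold, with isotropy algebra $\fv_\C\oplus\fk_-$. This algebra preserves $\fp_-$. Hence the subspaces $N_{kV}=\mathrm{Ad}(k)\fp_-$ form a holomorphic subbundle $N$ of $X\times\fp_\C$. The decomposition $X\times\fp_\C=N\oplus\overline N$ is orthogonal for the Hermitian form $\langle a,\bar b\rangle$. On $Z$, the bundle associated with $N$ is the pullback of $TB$, with the complex structure induced by $J$.

Because $V$ has maximal rank, $H_K^*(X)$ is free over $H^*_K(\pt)$. The Leray--Hirsch theorem for the principal $K$-bundle $\Gamma\backslash G\to B$ gives
\begin{equation}\label{eqn:LH}
H^*(Z)=H^*(B)\otimes_{H^*_K(\pt)}H^*_K(X).
\end{equation}
In particular, the torsion-free group $H_2(X,\Z)$ injects into $H_2(Z,\Z)$.

\subsection{Holomorphic spheres}
The next lemma is known; see \cite{BR} for the harmonicity and \cite[Lemma 37]{FP} for the hyperbolic case. We include the short proof.

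\begin{lemma}\label{lemma:vertical}
Every $J$-holomorphic sphere in $Z$ lies in a fiber of $Z\to B$.
\end{lemma}

\begin{proof}
Lift the sphere to $G/V$, and locally to a map $g$ with values in $G$. In a holomorphic coordinate $z$, write $g^{-1}\partial_zg=\alpha_\fk+\alpha_\fp$. Being $J$-holomorphic means that $\alpha_\fk\in\fv_\C\oplus\fk_+$ and $\alpha_\fp\in\fp_-$. The $\fp_\C$-component of the Maurer--Cartan equation is
\[
\partial_{\bar z}\alpha_\fp+[\bar\alpha_\fk,\alpha_\fp]=\partial_z\bar\alpha_\fp+[\alpha_\fk,\bar\alpha_\fp].
\]
The left side lies in $\fp_-$ and the right side in $\fp_+$, so both vanish. This says that the projection of the sphere to $G/K$ is harmonic. The squared distance from a point is strictly convex on $G/K$, so the projection is constant.
\end{proof}

\section{The virtual class}\label{sec:virtual}

In this section we prove Theorem~\ref{thm:virtual}. By Lemma~\ref{lemma:vertical}, only classes $d\in H_2(X)$ contain stable maps of genus zero, and
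\begin{equation}\label{eqn:moduli}
\Mb_{0,m}(Z,d;J)=(\Gamma\backslash G)\times_K\Mb_{0,m}(X,d).
\end{equation}

\subsection{Preliminaries}
For a stable map $f\colon C\to Z$, let $D_f$ be the linearized Cauchy--Riemann operator. It acts on sections of $f^*TZ$ which are continuous at the nodes. We use the obstruction bundle formula in the following form; see \cite[\S2]{Ruan} and \cite[\S7.2]{MS}.

Suppose that the moduli space is an orbifold which is smooth over the moduli of prestable domains. Suppose also that each $\ker D_f$ is the tangent space to the space of holomorphic maps with the same domain as $f$. Then the cokernels of the $D_f$ form an orbibundle, and the virtual class is its Euler class. The orientation is the one obtained by deforming $D_f$ to a complex linear operator.

\subsection{The normal operator}
Let $f\colon C\to X\subset Z$ be a stable map of genus zero. The operator $D_f$ preserves $f^*TX$, where it equals $\bar\partial$. There it is surjective, since $TX$ is globally generated.

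We compute the induced operator $D^N$ on the quotient $f^*TZ/f^*TX=C\times\fp$. If $\tilde f$ is $J$-holomorphic, its projection $b$ to $B$ satisfies $db+J_{\tilde f}\circ db\circ j=0$. At $f$ we have $db=0$, so the variation of $J_{\tilde f}$ does not contribute. Therefore
\[
D^Ns=\tfrac12\,(ds+J_f\circ ds\circ j),\qquad s\colon C\to\fp .
\]
Write $s=\varphi+\bar\varphi$, where $\varphi$ is a section of $f^*N\subset C\times\fp_\C$. Let $\beta(\varphi)=\pr_{\overline N}\,\partial\varphi$ be the second fundamental form, an operator of order zero. The $N$-component of $D^Ns$ is $\pr_N\bar\partial s=\bar\partial\varphi+\overline{\beta(\varphi)}$. Thus $D^N$ is the member $t=1$ of the family
\[
D_t\varphi=\bar\partial\varphi+t\,\overline{\beta(\varphi)},\qquad 0\le t\le1 .
\]

\begin{lemma}\label{lemma:energy}
If $D_t\varphi=0$, then $\varphi+\bar\varphi$ is constant. In particular, each $D_t$ is injective on the sections vanishing at $c_1$, and evaluation at $c_1$ maps $\ker D_1$ isomorphically onto $N_{f(c_1)}$.
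\end{lemma}

\begin{proof}
Regard $\varphi$ as a function with values in $\fp_\C$. On each component of $C$, Stokes' theorem gives $\int|\bar\partial\varphi|^2=\int|\partial\varphi|^2$. If $D_t\varphi=0$, this becomes
\[
t^2\int|\beta(\varphi)|^2=\int|\pr_N\partial\varphi|^2+\int|\beta(\varphi)|^2 .
\]
Hence $\pr_N\partial\varphi=0$ and $(1-t)\beta(\varphi)=0$. It follows that
\[
\partial(\varphi+\bar\varphi)=\beta(\varphi)+\overline{\bar\partial\varphi}=(1-t)\beta(\varphi)=0 .
\]
The real function $\varphi+\bar\varphi$ is therefore constant on each component, and so on $C$. Conversely, every constant lies in the kernel of $D^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Since $H^1(C,f^*TX)=0$, the space \eqref{eqn:moduli} is an orbifold, smooth over the moduli of domains. By Lemma~\ref{lemma:energy}, $\ker D_f$ is an extension of $\fp$ by $H^0(C,f^*TX)$. This is the tangent space to the space of holomorphic maps from $C$ to the fibers. The obstruction bundle formula therefore applies, and $\operatorname{coker}D_f=\operatorname{coker}D_1$.

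Let $D_t'$ be the restriction of $D_t$ to the sections vanishing at $c_1$. By the lemma these sections form a complement to $\ker D_1$, so $\operatorname{coker}D_1=\operatorname{coker}D_1'$. All the $D_t'$ are injective. Their cokernels thus form an orbibundle over the product of the moduli space with $[0,1]$, and at $t=0$ this bundle is $\cE$. Hence the obstruction bundle is isomorphic to $\cE$.

It remains to compare orientations. Evaluation at $c_1$ gives isomorphisms
\[
\det D_t\cong\det\nolimits_{\mathbb R}N_{f(c_1)}\otimes\det\nolimits_{\mathbb R}(\operatorname{coker}D'_t)^*,
\]
continuous in $t$. At $t=0$ they match the complex orientations. So the standard orientation of $\det D_1$ is the one in which $\ker D_1=\fp$ is oriented by $N_{f(c_1)}$ and the obstruction bundle is oriented by $\cE$.
\end{proof}

\subsection{The equivariant quantum ring}
Let $e_\nu$ be the Euler class which is also equivariant for scalar multiplication on $N$, with parameter $\nu$. For $a,b\in H_K^*(X)$ put
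\begin{equation}\label{eqn:product}
a\star b=\sum_dq^d\,{\ev_1}_*\big(e_\nu(\cE)\,\ev_2^*a\,\ev_3^*b\big),
\end{equation}
where the pushforward is from $\Mb_{0,3}(X,d)$. In K-theory we have $R\Gamma(C,f^*N)=\ev_1^*N-\cE$. Hence \eqref{eqn:product} is the quantum product of $X$ twisted by the inverse Euler class of $N$, in the sense of \cite{CG}. It is polynomial in $\nu$. We denote its specialization at $\nu=0$ by $\QH_K(X,N)$.

Integration along the fiber commutes with the characteristic map $H_K^*(\pt)\to H^*(B)$. Theorem~\ref{thm:virtual} and \eqref{eqn:LH} now give the following.

\begin{cor}\label{cor:basechange}
There is a ring isomorphism $\QH^*(Z)\cong H^*(B)\otimes_{H_K^*(\pt)}\QH_K(X,N)$.
\end{cor}

\section{Uniruledness and nilpotent orbits}\label{sec:uniruled}

We now prove Theorem~\ref{thm:uniruled}, and then make it explicit in two families.

\subsection{Preliminaries}
Let $G_\C$ be the adjoint group of $\fg_\C$, and let $K_\C$ be the connected subgroup with Lie algebra $\fk_\C$. Put $\fu=\fk_-\oplus\fp_-$, and let $Q\subset G_\C$ be the parabolic subgroup with Lie algebra $\fv_\C\oplus\fu$. The total space $Y$ of $N$ has dimension $\dim\fu$. It is a closed subvariety of $T^*(G_\C/Q)=G_\C\times_Q\fu$. The moment map $\tilde\mu\colon T^*(G_\C/Q)\to\fg_\C$ restricts to the projection $\mu\colon Y\to\fp_\C$.

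We use three known results.
\begin{enumerate}
\item The group $K_\C$ has finitely many orbits of nilpotent elements in $\fp_\C$, and $\dim K_\C v=\frac12\dim G_\C v$ for $v\in\fp_\C$ \cite{KR}.
\item The map $\tilde\mu$ is semismall onto its image, so $\dim\tilde\mu^{-1}(v)\le\dim\fu-\frac12\dim G_\C v$ \cite{BM}.
\item The fibers of a resolution of a variety with canonical singularities are rationally chain connected \cite{HM}.
\end{enumerate}
By (1), $\mu(Y)$ is the closure of a single orbit $K_\C v$. We fix such a $v$. An element of $\fu$ is Richardson exactly when its $G_\C$-orbit has dimension $2\dim\fu$. So $\fp_-$ contains a Richardson element if and only if $\mu^{-1}(v)$ is finite.

\begin{lemma}\label{lemma:fiber}
Let $\Phi$ be a connected component of $\mu^{-1}(v)$. Then $\Phi$ is smooth and projective, with trivial normal bundle in $Y$. If $\dim\Phi>0$, then $\Phi$ is covered by rational curves.
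\end{lemma}

\begin{proof}
By equivariance and generic smoothness, the proper map $\mu$ is smooth over the open orbit $K_\C v$. This gives the first assertion. It also shows that $\dim\Phi=\dim\fu-\dim K_\C v$. By (1) and (2), $\Phi$ is an irreducible component of $\tilde\mu^{-1}(v)$.

The Stein factorization of $\tilde\mu$ is a proper birational map from $T^*(G_\C/Q)$ to a normal variety. The source has trivial canonical bundle, so the target has canonical singularities. By (3), the connected components of $\tilde\mu^{-1}(v)$ are rationally chain connected. If $\dim\Phi>0$, every point of $\Phi$ thus lies on a rational curve in $\tilde\mu^{-1}(v)$. For a point on no other irreducible component, that curve is contained in $\Phi$.
\end{proof}

\subsection{Invariants with a point insertion}
We regard $\mu^{-1}(v)$ as the subvariety $\{x\in X:v\in N_x\}$. Fix a point $x$ in it, and put $\Mb_x=\ev_1^{-1}(x)\subset\Mb_{0,m}(X,d)$. This is a smooth stack, since $X$ is homogeneous. By Theorem~\ref{thm:virtual},
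\begin{equation}\label{eqn:point}
\langle\pt,\alpha_2,\dots,\alpha_m\rangle_d^Z=\int_{\Mb_x}e(\cE)\prod_{i\ge2}\ev_i^*(\alpha_i|_X).
\end{equation}
Applying the connecting map $N_x\to H^1(C,f^*N(-c_1))$ to $v$ gives an algebraic section $s_v$ of $\cE$ on $\Mb_x$. It vanishes at $f$ exactly when $v$ extends to a holomorphic section of $f^*N$. Such a section is constant as a map to $\fp_\C$. Hence
\begin{equation}\label{eqn:zeros}
s_v(f)=0\iff f(C)\subset\mu^{-1}(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniruled}]
If $\mu^{-1}(v)$ is finite and $d\neq0$, then $s_v$ has no zeros. So all the invariants \eqref{eqn:point} vanish.

Otherwise we use the minimal curve argument of Koll\'ar and Ruan \cite{Kol98,Ruan}; see \cite[Chapter II]{Kol96} for free curves and bend-and-break. Let $\Phi$ be as in Lemma~\ref{lemma:fiber}. Take $x\in\Phi$ very general, so that every rational curve in $\Phi$ through $x$ is free. Let $d\in H_2(X)$ be the class of such a curve of least $\omega$-area.

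Take $m=1$, and let $W\subset\Mb_x$ be the zero locus of $s_v$. It is nonempty. By \eqref{eqn:zeros} and minimality, each map in $W$ has irreducible domain, is birational onto its image, and is free in $\Phi$. The normal bundle of $\Phi$ is trivial, so $c_1(\Phi)$ is the restriction of $c_1(X)+c_1(N)$. Therefore $W$ has pure dimension
\[
j-1:=(c_1(X)+c_1(N))\cdot d-2=\dim\Mb_x-\operatorname{rk}\cE .
\]
It follows that $e(\cE)$ is represented by a combination $\sum a_i[W_i]$ of the components of $W$, with all $a_i>0$.

Let $U_i\to W_i$ be the universal curve. By bend-and-break and minimality, only finitely many curves of $W$ pass through a given point other than $x$. So $\ev_2\colon U_i\to X$ is generically finite onto its image. The bundle $\cE$ is compatible with forgetting the second marked point, and $\omega|_X$ is a K\"ahler form. We conclude that
\[
\langle\pt,[\omega]^j\rangle_d=\sum_ia_i\int_{U_i}\ev_2^*\omega^j>0 . \qedhere
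\]
\end{proof}

\begin{cor}
Suppose that $V$ is a torus. Then $Z$ is uniruled if and only if one of the simple roots of the chamber containing $\xi$ is compact.
\end{cor}

\begin{proof}
Here $Q$ is a Borel subgroup. An element of $\fu$ is Richardson exactly when it has a nonzero component on the negative of every simple root.
\end{proof}

\begin{remark}
By \cite{Vogan}, the chambers with no compact simple root are those of the large discrete series. So $\Gamma\backslash G/V$ fails to be uniruled precisely when the discrete series attached to its chamber is large.
\end{remark}

For $G=\SU(k,l)$ we let $\xi$ act on $E_i$ by $\sqrt{-1}\,t_i$, with $t_1<\dots<t_r$. Then
\begin{equation}\label{eqn:unitary}
\fk_+=\bigoplus_{\substack{i<j\\ j-i\text{ even}}}\Hom(E_i,E_j),\qquad
\fp_-=\bigoplus_{\substack{i<j\\ j-i\text{ odd}}}\Hom(E_j,E_i).
\end{equation}

\begin{cor}
For $G=\SU(k,l)$, the manifold $Z$ is uniruled if and only if there are indices $i<i'$ of the same parity such that $n_j<\min(n_i,n_{i'})$ for all $i<j<i'$.
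\end{cor}

\begin{proof}
Choose a basis $(e_{i,a})_a$ of each $E_i$. Let $v_0$ send $e_{i',a}$ to $e_{i,a}$, where $i<i'$ is maximal with $n_i\ge a$, and to $0$ if there is no such $i$. The Jordan type of $v_0$ is the partition dual to $(n_i)$, so $v_0$ is Richardson. If no pair as in the statement exists, then $v_0\in\fp_-$.

Suppose that a pair exists and that $v\in\fp_-$ is Richardson. Put $F_j=E_1\oplus\dots\oplus E_j$. The map induced by $v$ on $F_{i'}/F_{i-1}$ is again Richardson, so we may assume that $i=1$ and $i'=r$. After dualizing, we may also assume that $n_1\le n_r$. Then $F_1\subset v_0F_r$ and $F_1\not\subset v_0F_{r-1}$. The same holds for $v$, which is conjugate to $v_0$ under $Q$. But $v$ reverses parity, and $E_1$ and $E_r$ have the same parity. Hence $E_1\subset vF_r$ forces $E_1\subset vF_{r-1}$, a contradiction.
\end{proof}

\section{The Hankel presentation for \texorpdfstring{$\SU(k,l)$}{SU(k,l)}}\label{sec:hankel}

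In this section $G=\SU(k,l)$. We first derive congruences between quantum Chern polynomials from a hypergeometric series. Then we solve these congruences by Hankel determinants.

\subsection{Preliminaries}
The fiber $X$ is the product of two partial flag varieties, with tautological flags $S_1\subset S_3\subset\cdots$ and $S_2\subset S_4\subset\cdots$. Put $s_i=\operatorname{rk}S_i$. The group $\mathrm U(k)\times\mathrm U(l)$ acts on $(X,N)$, and we use it in place of $K$. Corollary~\ref{cor:basechange} is unaffected. We write $\Lambda=H_K^*(\pt)$ and $H=H_K^*(X)$, and we regard $\QH_K(X,N)$ as the module $H[\![q]\!]$ with the product $\star$. If some $n_i$ vanish, there may be more variables $q_i$ than curve classes require; this is only an extension of scalars. Degrees are complex degrees.

Let $x_{i,1},\dots,x_{i,s_i}$ stand for the Chern roots of $S_i^*$. Let $\cA$ be the ring of polynomials in all the $x_{i,a}$ which are symmetric in each group. The last two groups generate $\Lambda$. Put
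\[
C_i(u)=\prod_a(u-x_{i,a}),\qquad C_0=C_{-1}=1 .
\]
The Whitney presentation says that $H$ is the quotient of $\cA$ by the coefficients of the remainders of $C_{i+2}$ modulo $C_i$, for $1\le i\le r-2$.

By \eqref{eqn:unitary}, $N$ is the kernel of the map
\begin{equation}\label{eqn:complex}
\bigoplus_{i=1}^{r-1}\Hom(S_{i+1},S_i)\longrightarrow\bigoplus_{i=1}^{r-2}\Hom(S_i,S_{i+1}),\qquad
(\phi_i)\longmapsto(\phi_{i+1}|_{S_i}-\phi_{i-1}),
\end{equation}
where $\phi_0=0$. This map is surjective, as one sees by solving for $\phi_2,\phi_3,\dots$ in turn.

To show that our relations are complete, we use a version over power series rings of the criterion of Siebert and Tian \cite{ST}. It is due to Gu, Mihalcea, Sharpe, Xu, Zhang and Zou \cite[\S3 and Appendix A]{GMSXZZ}, building on \cite{GMSZ}.

\begin{prop}\label{prop:nakayama}
Let $\Lambda$ be a Noetherian domain, $\cA$ a Noetherian $\Lambda$-algebra, and $\cI\subset\cA[\![q]\!]$ an ideal. Let $M$ be a free $\Lambda[\![q]\!]$-module of finite rank. If a $\Lambda[\![q]\!]$-linear map $\cA[\![q]\!]/\cI\to M$ is bijective modulo $q$, then it is bijective.
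\end{prop}

\subsection{A hypergeometric series}
For $m\in\Z$, define $F_m(w)$ by $F_0=1$ and
\begin{equation}\label{eqn:F}
(w+mz)F_m(w)=F_{m-1}(w).
\end{equation}
Let $d=(d_{i,a})$ be an array of integers with $d_{r-1,a}=d_{r,a}=0$. Put $q^d=\prod q_i^{d_{i,a}}$ and
\[
h_{i,j}=\prod_{a,b}F_{d_{i,a}-d_{j,b}}(x_{i,a}-x_{j,b}),\qquad
I_d=\prod_{i=1}^{r-2}\frac{h_{i,i+2}\,h_{i+1,i}}{h_{i,i}\,h_{i,i+1}} .
\]
Given $\tau_1,\dots,\tau_n\in\cA$ and formal variables $t_j$, write $t=\sum t_j\tau_j$ and
\begin{equation}\label{eqn:I}
I(t)=\sum_dq^d\,e^{t(x+dz)/z}\,I_d .
\end{equation}
We interpret \eqref{eqn:I} through its restrictions to the torus-fixed points of $X$. At such a point, the $x_{i,a}$ form a subset of the $x_{i+2,b}$, and variables from groups of opposite parity are distinct. Hence the denominators are nonzero. Since $F_m(0)=0$ for $m<0$, only arrays with nonnegative entries contribute.

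For $\sigma\in H$, let $\star_\sigma$ be the big quantum product extending \eqref{eqn:product}. The fundamental solution
\[
L(\sigma)a=a+\sum_{d,m}\frac{q^d}{m!}\,{\ev_1}_*\Big(\frac{e_\nu(\cE)\,\ev_2^*a\,\prod_{i=3}^{m+2}\ev_i^*\sigma}{z-\psi_1}\Big)
\]
satisfies $z\partial_bL(\sigma)=L(\sigma)\circ(b\star_\sigma)$ for $b\in H$. In this formula $d$ runs over curve classes, and the unstable term is omitted. Except in the next proof, we set $\nu=0$.

\begin{prop}\label{prop:mirror}
There are unique $\sigma\in H[\![q,t]\!]$ and $\Upsilon\in H[z][\![q,t]\!]$, with $\sigma\equiv0$ and $\Upsilon\equiv1$ modulo $(q,t)$, such that
\[
I(t)=L(\sigma)\Upsilon .
\]
\end{prop}

\begin{proof}
Let $I^\nu(t)$ be obtained from \eqref{eqn:I} by adding $\nu$ to the argument of each $F_m$ in $h_{i+1,i}$ and $h_{i,i+1}$. Let $I^X(t)$ be obtained by deleting these factors. Up to the usual factor of $z$ and change of sign of $z$, having a factorization as in the statement means lying on Givental's Lagrangian cone.

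\emph{Step 1: the untwisted series.} Consider the hyperquot scheme of chains of subsheaves $\cS_i\subset\cS_{i+2}$ on $\PP^1$, where $\cS_i$ has rank $s_i$ and $\cS_{r-1},\cS_r$ are trivial. Let $\mathsf F$ be the part of its $\C^*$-fixed locus where all degeneracies occur at $0$. In each degree $\mathsf F$ is smooth and projective, and evaluation at $\infty$ maps it to $X$. A line bundle of degree $m$ with weight $w$ at $\infty$ has weight $w+mz$ at $0$, and the inverse Euler class of the cohomology of its twist by $-\infty$ is $F_m(w)$. Localization therefore gives
\begin{equation}\label{eqn:quasimap}
I^X(t)=\sum_{\text{degrees}}q^d\,{\ev_\infty}_*\Big(\frac{e^{t(\cS|_0)/z}}{e(\text{normal bundle of }\mathsf F)}\Big),
\end{equation}
as in \cite{BCK}. This is the big $I$-function of $X$. Ciocan-Fontanine and Kim \cite{CK} prove that the big $I$-function of a GIT quotient lies on the equivariant Lagrangian cone when the torus has isolated fixed points, as it does here.

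\emph{Step 2: twisting.} We follow \cite{CG} and the proof of \cite[Theorem 4.6]{CCIT}; see also \cite{CLS} for the nonabelian setting. Let $c$ be an invertible multiplicative class with formal parameters. By quantum Riemann--Roch \cite{CG}, the cone twisted by $(c,N)$ is the image of the untwisted cone under multiplication by $\exp(z^{-1}\Theta)$. Here $\Theta$ is a linear combination of the $\ch_j(N)$ whose coefficients are power series in $z$.

Lift $\ch_j(N)$ to $\cA$ by means of \eqref{eqn:complex}, and include these lifts among the $\tau_j$. Let $\widehat\Theta$ be $\Theta$ with each $\ch_j(N)$ replaced by the corresponding $z\partial/\partial t_j$. Along a family of points on the cone, the tangent spaces are preserved by $z$ and by the $z\partial/\partial t_j$, and they contain $z^{-1}$ times the family. Hence $\exp(-z^{-1}\widehat\Theta)$ carries families on the cone to families on the cone.

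The operator $z\partial/\partial t_j$ multiplies the $d$-th term by $\tau_j(x+dz)$. So the calculation for line bundles in \cite{CCIT} applies to each Chern root separately. The two exponentials together multiply the $d$-th term by
\[
\prod_{i\le m}c(w+iz)\Big/\prod_{i\le0}c(w+iz)
\]
for each Chern root $w$ of degree $m$ in the first term of \eqref{eqn:complex}, and by the inverse for the second term. For $c(w)=(\nu+w)^{-1}$ this ratio is $F_m(\nu+w)$. Thus $I^\nu(t)=L(\sigma)\Upsilon$, with coefficients expanded in $1/\nu$.

\emph{Step 3: the limit $\nu\to0$.} Let $\cN$ be the two-term complex \eqref{eqn:complex} on $\PP^1$ formed with the sheaves $\cS_i$. Its differential is generically surjective, so the cokernel is torsion. Its kernel embeds in a trivial bundle through $(\phi_{r-1},\phi_{r-2})$. It follows that
\[
\mathbb H^0(\cN(-\infty))=\mathbb H^2(\cN(-\infty))=0 .
\]
The spaces $\mathbb H^1(\cN(-\infty))$ therefore form a vector bundle. The series $I^\nu(t)$ is obtained by inserting its Euler class $e_\nu$ in \eqref{eqn:quasimap}. So the coefficients of $I^\nu(t)$ lie in $H[\nu](\!(z^{-1})\!)$, and the operator $L$ is defined over the same ring.

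Now solve $I^\nu=L(\sigma)\Upsilon$ order by order in $(q,t)$. At each order the new unknowns enter as $\Upsilon_{\rm new}+\sigma_{\rm new}/z$. They are thus unique, and they lie in $H[\nu][z]$ and $H[\nu]$ respectively. We may set $\nu=0$.
\end{proof}

Choose homogeneous $\tau_j\in\cA$ which map to a basis of $H$ over $\Lambda$. At $q=0$ we have $\sigma=\sum t_j\tau_j$. By the formal implicit function theorem, there are unique series $t_j(q)\in\Lambda[\![q]\!]$ without constant term for which $\sigma=0$. \emph{From now on $t\in\cA[\![q]\!]$ denotes this solution.} Give $z$ degree $1$ and $q_i$ degree $\delta_i$. Then each $q^dI_d$ has degree $0$, and uniqueness shows that $t$ is homogeneous of degree $1$.

For $\tau\in\cA[z][\![q]\!]$, put
\[
I[\tau]=\sum_dq^d\,\tau(x+dz)\,e^{t(x+dz)/z}I_d .
\]

\begin{cor}\label{cor:Psi}
There is a $\Lambda[\![q]\!]$-algebra homomorphism $\Psi\colon\cA[\![q]\!]\to\QH_K(X,N)$ which reduces to the projection $\cA\to H$ modulo $q$. If $I[\tau]=0$, then $\Psi(\tau|_{z=0})=0$.
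\end{cor}

\begin{proof}
For $\tau,\tau'\in\cA$, apply Proposition~\ref{prop:mirror} to $t+\epsilon\tau+\epsilon'\tau'$. Differentiating at $\epsilon=\epsilon'=0$ gives
\[
L(0)^{-1}I[\tau]=\partial_\epsilon\sigma\star\Upsilon+O(z),\qquad
L(0)^{-1}I[\tau\tau']=\partial_\epsilon\sigma\star\partial_{\epsilon'}\sigma\star\Upsilon+O(z)
\]
in $H[z][\![q]\!]$. The element $\Upsilon|_{z=0}$ is a unit, so we may define $\Psi$ by
\[
\big(L(0)^{-1}I[\tau]\big)\big|_{z=0}=\Psi(\tau)\star\Upsilon|_{z=0}.
\]
The two formulas show that $\Psi$ is multiplicative. The remaining assertions hold because $I[\tau]$ is linear over $\Lambda[z][\![q]\!]$ and equals $\tau$ modulo $q$.
\end{proof}

\subsection{Relations between quantum Chern polynomials}
The series $\partial t/\partial x_{i,a}$ is symmetric in the other variables of each group. So it equals $\theta_i(x_{i,a})$ for a unique polynomial $\theta_i(u)$ of degree less than $s_i$ over $\cA[\![q]\!]$. We call $e^{\theta_i(u)}$ the \emph{mirror factor}, and put
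\begin{equation}\label{eqn:y}
y_i=(-1)^{n_i+n_{i+1}}\,q_i\,e^{\theta_i(u)}\in\cA[u][\![q]\!] .
\end{equation}
Division by a monic polynomial in $u$ is performed separately on each coefficient of $q^d$.

\begin{prop}\label{prop:bethe}
After applying $\Psi$, we have for $1\le i\le r-2$
\[
C_{i+2}C_{i-1}^2+y_i\,C_{i-2}C_{i+1}^2\equiv0\pmod{C_i}.
\]
\end{prop}

\begin{proof}
There is nothing to prove if $s_i=0$. Otherwise let $e$ be the array with a single $1$ in position $(i,a)$. Write $x'=x+dz$ and $u=x'_{i,a}$, and form the polynomials $C_j$ with $x'$ in place of $x$. Applying \eqref{eqn:F} to each factor of $I_d$ which involves $x_{i,a}$ gives
\begin{equation}\label{eqn:recursion}
\frac{C_{i+2}(u+z)C_{i-1}(u+z)C_{i-1}(u)}{\prod_{b\ne a}(u+z-x'_{i,b})}\,I_{d+e}
=-(-1)^{n_i+n_{i+1}}\,\frac{C_{i-2}(u)C_{i+1}(u)C_{i+1}(u+z)}{\prod_{b\ne a}(u-x'_{i,b})}\,I_d .
\end{equation}
The sign is $(-1)^{s_{i-2}+(s_i-1)+s_{i+1}+s_{i-1}}$. Its four terms come from $h_{i-2,i}$, $h_{i,i}$, $h_{i+1,i}$ and $h_{i-1,i}$.

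For $m\ge0$, define
\begin{multline*}
\tau=\sum_a\frac1{C_i'(x_{i,a})}\Big(x_{i,a}^m\,C_{i+2}(x_{i,a})C_{i-1}(x_{i,a})C_{i-1}(x_{i,a}-z)\\
+(-1)^{n_i+n_{i+1}}q_i\,(x_{i,a}+z)^m\,e^{(t(x+ze)-t(x))/z}\,C_{i-2}(x_{i,a})C_{i+1}(x_{i,a})C_{i+1}(x_{i,a}+z)\Big).
\end{multline*}
This is a divided difference, so it lies in $\cA[z][\![q]\!]$. In $I[\tau]$, the first summand at $d+e$ cancels the second summand at $d$, by \eqref{eqn:recursion}. Thus $I[\tau]=0$.

Let $\Omega$ be the left side of the claimed congruence. By Corollary~\ref{cor:Psi}, $\Psi$ annihilates
\[
\sum_a\frac{x_{i,a}^m\,\Omega(x_{i,a})}{C_i'(x_{i,a})}
\]
for every $m\geq0$. These are the coefficients of the negative powers of $u$ in the expansion of $\Omega/C_i$ at infinity. Hence $\Psi$ annihilates the remainder of $\Omega$ modulo $C_i$.
\end{proof}

\subsection{The presentation}
At $q=0$, the congruences of Proposition~\ref{prop:bethe} give the Whitney relations only after cancelling $C_{i-1}^2$. The Hankel determinants perform this cancellation for all $q$. By Lemma~\ref{lemma:poly} we can write
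\[
\Delta_i=\Delta_{i-2}P_i+R_i(P_1,\dots,P_{i-1};y),\qquad R_i\equiv0\pmod y .
\]

\begin{defn}\label{defn:ideal}
Let $y_i$ be as in \eqref{eqn:y}. Define $P_1,\dots,P_r$ and $\rho_1,\dots,\rho_r$ in $\cA[u][\![q]\!]$ successively by the divisions
\[
C_i-R_i(P_1,\dots,P_{i-1};y)=C_{i-2}P_i+\rho_i,\qquad\deg_u\rho_i<s_{i-2}.
\]
Let $\cI\subset\cA[\![q]\!]$ be the ideal generated by the coefficients of the $\rho_i$.
\end{defn}

By induction, the vanishing of $\rho_1,\dots,\rho_j$ is equivalent to the equations $\Delta_i(P;y)=C_i$ for $i\le j$. So $\cI$ says that each $C_i$ is a Hankel determinant.

\begin{thm}\label{thm:general}
For arbitrary $n_1,\dots,n_r\ge0$, the map $\Psi$ induces an isomorphism $\cA[\![q]\!]/\cI\cong\QH_K(X,N)$. Consequently
\[
\QH^*(Z)\cong H^*(B)\otimes_\Lambda\cA[\![q]\!]/\cI .
\]
\end{thm}

\begin{proof}
We show by induction that $\Psi$ annihilates every $\rho_j$, and we suppress $\Psi$ from the notation. We have $\rho_1=\rho_2=0$. Suppose that $\rho_j=0$ for $j\le i+1$, so that $\Delta_j=C_j$ for these $j$. Lemma~\ref{lemma:congruence}, applied with $P_{i+2}=0$, gives
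\[
R_{i+2}C_{i-1}^2+y_iC_{i-2}C_{i+1}^2\equiv0\pmod{C_i}.
\]
Subtracting this from Proposition~\ref{prop:bethe}, we obtain $\rho_{i+2}C_{i-1}^2\equiv0\pmod{C_i}$.

Consider multiplication by $C_{i-1}$ on the free module $\QH_K(X,N)[u]/(C_i)$. Its determinant is the resultant of $C_i$ and $C_{i-1}$. Modulo $q$ this is $\prod_{a,b}(x_{i,a}-x_{i-1,b})$, which is nonzero at every fixed point of $X$. So the determinant is not a zero divisor in $H$, and therefore not in $\QH_K(X,N)$. It follows that $C_i$ divides $\rho_{i+2}$. Since $\deg_u\rho_{i+2}<s_i$, we get $\rho_{i+2}=0$.

Thus $\Psi$ factors through $\cA[\![q]\!]/\cI$. Modulo $q$, the polynomial $\rho_i$ is the remainder of $C_i$ on division by $C_{i-2}$, so the induced map is the Whitney presentation of $H$. Proposition~\ref{prop:nakayama} gives the first assertion, and Corollary~\ref{cor:basechange} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
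All the nonzero $q_i$ have positive degree, so the quantum product is polynomial in $q$. The series $t$ has degree $1$ and vanishes at $q=0$. Hence it does not involve $x$, and $\theta_i=0$.

Give $u$ degree $1$. Suppose that $P_j$ is homogeneous of degree $n_j$ for $j<i$. By Lemma~\ref{lemma:poly}, $R_i$ is homogeneous of degree $s_i$ and vanishes at $q=0$. Its degree in $u$ is then less than $s_i$. By induction, each $P_i$ in Definition~\ref{defn:ideal} is homogeneous and monic of degree $n_i$.

Send $p_{i,a}$ to the image under $\Psi$ of the corresponding coefficient of $P_i$. By Theorem~\ref{thm:general}, this defines a graded homomorphism from the ring in the statement to $\QH^*(Z)$. Modulo $q$, the relations become
\[
P_{r-1}P_{r-3}\cdots=c_u(S_{r-1}),\qquad P_rP_{r-2}\cdots=c_u(S_r),
\]
and these present $H^*(Z)$. The target is free over $\Q[q]$. The graded Nakayama lemma, applied to the cokernel and then to the kernel, shows that the map is an isomorphism.
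\end{proof}

\begin{remark}
If the nonzero $q_i$ only satisfy $\delta_i\ge0$, the same count of degrees shows that $t$ is at most linear in $x$. The mirror factors are then power series in $q$ with rational coefficients.
\end{remark}

\subsection{Examples}

\begin{example}
Let $r$ be odd and $n_i=0$ for all even $i$. Then $l=0$, and $Z$ is a partial flag variety. For even $i$ we have $P_i=1$ and $y_i=0$, so
\[
\Delta_{j+2}=\Delta_jP_{j+2}-(-1)^{n_j}q_j\,\Delta_{j-2}\qquad(j\text{ odd}).
\]
This is the recursion for a tridiagonal determinant. Theorem~\ref{thm:hankel} recovers the presentations of \cite{GK,AS}.
\end{example}

\begin{example}
Let $r=3$, with $n_1,n_3>0$ and $\delta=n_1-2n_2+n_3\ge2$. The relations reduce to
\[
P_1P_3=c_u(S_3)+(-1)^{n_1+n_2}\,q\,c_u(S_2)^2 .
\]
Modulo the nilpotent ideal generated by $H^{>0}(B)$, the right side is $u^{2n_2}(u^\delta+y_1)$, and $c_1(Z)$ is $\delta$ times the sum of the roots of $P_1$. So the eigenvalues of quantum multiplication by $c_1(Z)$ are the numbers
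\[
\delta(\zeta_1+\dots+\zeta_j),\qquad\max(0,n_1-2n_2)\le j\le\min(n_1,\delta),
\]
where $\zeta_1,\dots,\zeta_j$ are distinct roots of $u^\delta+y_1$.
\end{example}

\begin{example}
Let $(n_1,n_2,n_3)=(1,1,1)$. Then $X=\PP^1$, $N=\cO(-1)^{\oplus2}$ and $\delta_1=0$. Write $x=x_{1,1}$, $w=x_{2,1}$ and $t=t_1(x-w)$. Expanding \eqref{eqn:I} in $1/z$ gives
\[
\sigma=\big(t_1-\log(1+qe^{t_1})\big)(x-w).
\]
Hence the mirror factor is $1/(1-q)$, and $\Psi(x-w)=(1-q)(x-w)$. In terms of the classical class $x$, the relation of Theorem~\ref{thm:general} becomes
\[
(x-x_{3,1})\star(x-x_{3,2})=q\,(w-x)\star(x_{3,1}+x_{3,2}-w-x).
\]
This agrees with the toric relation for the total space of $N$.
\end{example}

\appendix
\section{Hankel determinants}\label{app:hankel}

We prove the two facts about the determinants \eqref{eqn:hankel} which were used in Section~\ref{sec:hankel}. Here $P_j$ and $y_j$ are independent variables, and $\Delta_0=\Delta_{-1}=1$.

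\begin{lemma}\label{lemma:poly}
The determinant $\Delta_i$ lies in $\Z[P,y]$ and equals $P_iP_{i-2}\cdots$ modulo $y$. The difference $\Delta_i-\Delta_{i-2}P_i$ involves only the $P_j$ with $j<i$. If $\deg P_j=n_j$ and $\deg y_j=\delta_j$, then $\Delta_i$ is homogeneous.
\end{lemma}

\begin{proof}
Put $f_m(j)=\max(j-m-1,0)$, so that $w_j=\prod_my_m^{-f_m(j)}$. In the term of $\Delta_i$ indexed by a permutation $\pi$, the exponent of $y_m$ is
\[
\sum_a\Big(\frac{f_m(a)+f_m(\pi a)}2-f_m\Big(\frac{a+\pi a}2\Big)\Big).
\]
Each summand is nonnegative by convexity. It is positive when $m+1$ lies strictly between $a$ and $\pi a$, and this happens for some $m$ and $a$ unless $\pi$ is the identity. This proves the first assertion.

The variable $P_i$ occurs only in the entry $a=b=i$, which gives the second assertion. For the third, the second differences of $\deg(w_jP_j)$ vanish. So this degree is an affine function of $j$, and all terms of the determinant have the same degree.
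\end{proof}

\begin{lemma}\label{lemma:congruence}
For $i\geq1$, the polynomial $\Delta_{i+2}\Delta_{i-1}^2+y_i\Delta_{i-2}\Delta_{i+1}^2$ is divisible by $\Delta_i$ in $\Z[P,y]$.
\end{lemma}

\begin{proof}
No $y_m$ divides $\Delta_i$, so we may invert the $y_m$. Let $M_j=w_jP_j$, and let $D_j$ be the numerator of $\Delta_j$ in \eqref{eqn:hankel}. Since $y_i=w_{i+1}^2/(w_iw_{i+2})$, the claim is that
\[
D_{i+2}D_{i-1}^2+D_{i-2}D_{i+1}^2\equiv0\pmod{D_i}.
\]
Put $M_0=0$ and $T_{s,m}=\det(M_{s+a+b})_{0\le a,b<m}$, with $T_{s,0}=1$ and $T_{s,-1}=0$. The Desnanot--Jacobi identity reads
\[
T_{s,m+1}T_{s+2,m-1}=T_{s,m}T_{s+2,m}-T_{s+1,m}^2 .
\]
We have $D_{2m-1}=T_{1,m}$ and $D_{2m}=T_{2,m}$.

If $i=2m-1$, apply the identity at $(1,m)$ and $(1,m-1)$. Modulo $D_i$ it gives
\[
D_{i+2}T_{3,m-1}\equiv-D_{i+1}^2,\qquad D_{i-2}T_{3,m-1}\equiv D_{i-1}^2 .
\]
If $i=2m$, apply it at $(0,m+1)$ and $(0,m)$. Modulo $D_i$ it gives
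\[
D_{i+2}T_{0,m+1}\equiv D_{i+1}^2,\qquad D_{i-2}T_{0,m+1}\equiv-D_{i-1}^2 .
\]
In either case, eliminating $T$ proves the claim.
\end{proof}

\end{document}
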